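\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}

\vspace*{4\baselineskip}

{\Large \bf Alternative implementation of the Higgs boson\\[2mm] without a TeV cut-off}

\vspace*{1.5cm}

{\bf Abstract}\\
\end{center}
\noindent
{\small
Foot and Kobakhidze proposed that the Higgs boson has no tree-level coupling to the electroweak gauge bosons, whose masses are induced by fermion loops with a cut-off near 1~TeV. We show that the low cut-off can be dispensed with if the loops are made of $N$ scalar multiplets. The induced masses are then finite. We compute the scattering amplitude of the longitudinal bosons at leading order in $1/N$ and prove that at high energy it is bounded by a constant times $(\ln s)^2/N$, uniformly in the mass and couplings of the Higgs boson. The model is the limit of a renormalizable theory which stays weakly coupled up to a scale $\Lambda$ with $\ln\Lambda\propto\sqrt N$. In that theory an arbitrarily small fraction of $m_W^2$ arises at tree level, and every narrow resonance couples arbitrarily weakly to $W$ and $Z$. Unitarity is maintained by pair production. These parametric results need weak gauge couplings and are not a fit to data. We also give a variant in which a light, mostly elementary Higgs boson has standard couplings to $W$ and $Z$ that are entirely radiative.}

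\end{titlepage}
\baselineskip=16pt

The mass of the Higgs boson and its couplings to the electroweak gauge bosons are usually thought to be tied down by unitarity. The scattering amplitude of the longitudinal modes starts as $s/v^2$, with $v=246$~GeV, and becomes strong near 1~TeV unless this growth is cancelled \cite{LQT}. At tree level the cancellation singles out spontaneously broken gauge theories \cite{CLT}. In the absence of new vectors and doubly charged scalars, it requires $\sum\kappa_V^2=1$, where $\kappa_V$ are the couplings of the neutral scalars to $W$ pairs in units of the standard one \cite{GHW}. Towers of vector resonances can postpone the problem, at the price of renormalizability \cite{Csaki}.

Foot and Kobakhidze \cite{FK} suggested another route. They gave a kinetic term only to the modulus of the Higgs doublet and let fermion loops induce the rest, as in top condensation \cite{BHL}. The Higgs boson can then be arbitrarily heavy and weakly coupled. However, $m_W^2$ is proportional to the logarithm of a cut-off $\Lambda\sim$~TeV, unitarity was inferred from the vanishing of the induced kinetic term at $\Lambda$, and the theory above $\Lambda$ was left open. The need for a low cut-off comes from the fermions. Their pair production by longitudinal bosons grows with energy \cite{AC}. For $N$ doublets of mass $m$ this gives the elastic amplitude an imaginary part growing as $Nm^2s/4\pi v^4$ \cite{NY}, which no choice of the bare kinetic term can cancel.

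In this paper we replace the exotic fermions of \cite{FK} by scalars with the same quantum numbers. We obtain a finite $W$ mass, eq.~(\ref{v}), and the scattering amplitude in closed form, eq.~(\ref{A}). We prove a bound on it, eq.~(\ref{bound}), which holds at arbitrarily high energy for any Higgs mass. We then construct a renormalizable completion, eq.~(\ref{UV}), which is perturbative to energies exponentially larger than $v$ although $\sum\kappa_V^2$ is as small as one wishes. We are not aware of an earlier local, weakly coupled, four-dimensional theory with this property.\footnote{That a continuum can unitarize $W_LW_L$ scattering was shown for the Unhiggs, which has a nonlocal \cite{ST} or five-dimensional \cite{FPV} action. When the mass splitting of our scalars is small, our amplitude takes the form found there, with a logarithmic kinetic function. Loop-induced $W$ masses in a nonlocally regularized theory were considered in \cite{MT}. Many scalars were used in \cite{CG} to open inelastic channels in a model with a tree-level $W$ mass. Electroweak breaking by bound states of scalars with a strong trilinear coupling was studied with the Bethe--Salpeter equation in \cite{CKPP}.}

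Following \cite{FK}, we write the doublet as $\Phi=H\mathcal X/\sqrt2$ with $\mathcal X^\dagger\mathcal X=1$. The real components of $\mathcal X$ form a unit vector $n=(\vec\pi,1+\sigma)$, so that
\begin{equation}
2\sigma=-(\vec\pi^{\,2}+\sigma^2)~.
\label{con}
\end{equation}
We add $N$ families of complex scalars $\Psi_i=(\phi_i,\chi^u_i,\chi^d_i)$ with $SU(3)\times SU(2)\times U(1)_Y$ quantum numbers $(1,2,0)$, $(1,1,1)$ and $(1,1,-1)$. The Lagrangian is
\begin{equation}
{\cal L}=\frac12(\partial_\mu H)^2-V(H)+\sum_{i=1}^N\left(|D_\mu\Psi_i|^2-\Psi_i^\dagger{\cal M}^2\Psi_i\right),
\label{L}
\end{equation}
\begin{equation}
{\cal M}^2=M_0^2+\eta H^2+\mu H\,\gamma\cdot n~,\qquad
\gamma\cdot n=\begin{pmatrix}0&U\\U^\dagger&0\end{pmatrix},
\label{M}
\end{equation}
together with the usual gauge, fermion and Yukawa terms. Here $U$ is the $SU(2)$ matrix with columns $i\sigma_2\mathcal X^*$ and $\mathcal X$, and $\{\gamma^A,\gamma^B\}=2\delta^{AB}$. We take $\eta>0$ and $0<\mu^2<4\eta M_0^2$, so that ${\cal M}^2$ is positive for all $H$ and $\Psi$ has no expectation value. The two defining features of \cite{FK} are retained:
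\begin{itemize}
\item $H$ does not couple to the gauge bosons, which are classically massless;
\item the angular field $n$ has no kinetic term.
\end{itemize}
For $\langle H\rangle=v_H$ the scalar masses are
\begin{equation}
m_\pm^2=M^2\pm\Delta~,\qquad M^2=M_0^2+\eta v_H^2~,\qquad \Delta=\mu v_H>0~.
\end{equation}
Each occurs twice per family. The matrix $\gamma^4$ equals $\pm1$ on these states, and $\vec\gamma$ connects one kind with the other.

For later use we do the calculation in slightly greater generality. We allow several canonically normalized radial fields, with fluctuations collected in a vector $h$, and a tree-level term $\frac12K(h)(D_\mu n)^2$. We write $q_\pm=\nabla_hm_\pm^2$ in the vacuum. The model (\ref{L}) has one radial field and $K=0$.

We take $N$ large at fixed $m_\pm$, with $v_H^2$ of order $NM^2$ or larger. The leading order is then given by the tree graphs of the classical action plus the $\Psi$ loop \cite{CJP}. Quark and lepton loops are subleading. As usual, we obtain longitudinal amplitudes from the scattering of $\vec\pi$ at vanishing gauge couplings \cite{LQT,CLT}. The divergences of the $\Psi$ loop are then proportional to ${\rm tr}\,{\cal M}^2$ and ${\rm tr}\,{\cal M}^4$. These do not depend on $n$ and only renormalize $V$. We denote by $\mathsf m^2>0$ the Hessian of the renormalized effective potential at its minimum, which for (\ref{L}) is a single number $m_H^2$.

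Let us introduce the scalar bubble, triangle and box with massless external Goldstone legs \cite{tHV}. With $\bar x=1-x$, $\omega_{ab}(x)=xm_a^2+\bar xm_b^2$ and $s\to s+i0$, they are
\begin{align}
B_{12}(s)&={\rm const}-\int dx\,\ln[\omega_{12}(x)-x\bar xs]~,\nonumber\\
C(s)&=\int\frac{z\,dx\,dz}{z\omega_{13}(x)+\bar zm_2^2-z^2x\bar xs}~,\label{int}\\
D(s,t)&=\int\frac{z\bar z\,dx\,dy\,dz}{[z\omega_{13}(x)+\bar z\omega_{24}(y)-z^2x\bar xs-\bar z^2y\bar yt]^2}~,\nonumber
\end{align}
where all variables run from 0 to 1. The functions $C_\pm$ and $D_\pm$ have $m_1=m_3=m_\pm$ and $m_2=m_4=m_\mp$. The sum ${\cal D}=D_++D_-$ is symmetric in its arguments. We also define the finite quantities
\begin{equation}
\bar B_\pm(s)=B_{\pm\pm}(s)-B_{\pm\pm}(0)~,\qquad J_\pm(s)=B_{\pm\pm}(s)-B_{+-}(0)~,
\end{equation}
and set $c=N/8\pi^2$.

The loop adds $N\sum_k(-1)^k\,{\rm Tr}(SW)^k/k$ to the Lagrangian. Here $S$ is the Euclidean $\Psi$ propagator, with eigenvalues $S_\pm=1/(p^2+m_\pm^2)$, and
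\begin{equation}
W=\Delta(\vec\pi\cdot\vec\gamma+\sigma\gamma^4)+\tfrac12h\cdot\left[q_++q_-+(q_+-q_-)\,\gamma\cdot n\right]+O(h^2)~.
\end{equation}
The $O(h^2)$ term matters here only through $\mathsf m^2$. The tadpole ($k=1$) is turned into $B_{+-}(0)$ by the identity $S_--S_+=2\Delta S_+S_-$. Using (\ref{con}) to combine it with the bubble ($k=2$), we find
\begin{equation}
c\Delta^2\,\vec\pi\,[B_{+-}-B_{+-}(0)]\,\vec\pi+\tfrac12c\Delta^2\,\sigma(J_++J_-)\sigma+c\Delta\,\sigma\,(q_+J_+-q_-J_-)\cdot h~.
\label{k2}
\end{equation}
The last term is written for on-shell $\vec\pi$. The inverse propagator of the radial fields is
\begin{equation}
G(s)=s-\mathsf m^2+c\sum_\pm q_\pm q_\pm^{\rm T}\,\bar B_\pm(s)~.
\label{G}
\end{equation}

The inverse Goldstone propagator is $Ks+2c\Delta^2[B_{+-}(s)-B_{+-}(0)]$. Its slope at $s=0$ is $v^2$, and by gauge invariance $m_W=m_Z\cos\theta_W=gv/2$ at lowest order in $g$. Thus
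\begin{align}
v^2&=K+2c\Delta^2\int\frac{x\bar x\,dx}{\omega_{+-}(x)}\nonumber\\
&=K+\frac{N}{32\pi^2}\left[m_+^2+m_-^2-\frac{2m_+^2m_-^2}{m_+^2-m_-^2}\ln\frac{m_+^2}{m_-^2}\right].
\label{v}
\end{align}
No cut-off appears. Since $1/\omega$ is convex,
\begin{equation}
v^2\geq\frac{2c\Delta^2}{6M^2}=\frac{N\Delta^2}{24\pi^2M^2}~.
\label{jensen}
\end{equation}
For $K\geq0$ both inverse propagators have an imaginary part with the sign of ${\rm Im}\,s$, and both are negative for $s<0$. There are therefore no ghosts or tachyons at any energy.

We now turn to $\pi^a\pi^b\to\pi^c\pi^d$, and denote by $A(s,t,u)$ the coefficient of $\delta^{ab}\delta^{cd}$. Since $\sigma=-\vec\pi^{\,2}/2+\dots$, a term $\frac12\sigma X\sigma$ in the Lagrangian contributes $X(s)/v^4$ to $A$. Besides (\ref{k2}) there are three contributions. The triangle ($k=3$) gives $2c\Delta^2\sigma\sum_\pm C_\pm(\pm\Delta\sigma+q_\pm\cdot h)$. The box ($k=4$) has three orderings, each with two orientations, and the ordering $abcd$ gives $c\Delta^4(\delta^{ab}\delta^{cd}-\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})\,{\cal D}$. The tree-level term gives $\frac12Ks\sigma^2+\frac12s\sigma\,\nabla K\cdot h$. Adding the exchange of $h$, we obtain
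\begin{equation}
v^4A(s,t,u)=Ks+P(s,t,u)-b(s)^{\rm T}G(s)^{-1}b(s)~,
\label{A}
\end{equation}
where
\begin{align}
P&=c\Delta^2\Big\{J_+(s)+J_-(s)+4\Delta[C_+(s)-C_-(s)]\nonumber\\
&\qquad\qquad+2\Delta^2[{\cal D}(s,t)+{\cal D}(s,u)-{\cal D}(t,u)]\Big\}~,\label{P}\\
b&=\tfrac12s\nabla K+c\Delta\sum_\pm q_\pm F_\pm(s)~,\qquad F_\pm=\pm J_\pm+2\Delta C_\pm~.\label{b}
\end{align}
The identity for $S_--S_+$ shows that $P$ and $F_\pm$ vanish at zero momenta, as they must for Goldstone bosons.\footnote{A sharper check is the low-energy theorem. With $\omega=\omega_{+-}(z)$, the part of $P/c\Delta^2$ linear in the invariants is $s$ times
$$\frac1{6m_+^2}+\frac1{6m_-^2}+\frac{2\Delta}{3}\int\frac{z^3-\bar z^3}{\omega^2}dz+\frac{4\Delta^2}{3}\int\frac{z\bar z(z^2+\bar z^2)}{\omega^3}dz=2\int\frac{z\bar z}{\omega}dz~,$$
where we integrated by parts using $\omega'=2\Delta$. Comparison with (\ref{v}) gives $A\to s/v^2$.}

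To control (\ref{A}) we need two estimates. The first is that the triangle and the box are bounded, thresholds included. If all internal masses are at least $m$, then for every real $s$ and every $t\leq0$,
\begin{equation}
|C(s)|\leq6/m^2~,\qquad|D(s,t)|\leq5/m^4~.
\label{CD}
\end{equation}
To see this, put $z=\tau/(1+\tau)$ in (\ref{int}). The $z$ integrals become
\begin{equation}
\int_0^\infty\frac{\tau\,d\tau}{(1+\tau)Q}~,\qquad\int_0^\infty\frac{\tau\,d\tau}{Q^2}~,\qquad Q=Q_2\tau^2+Q_1\tau+Q_0~,
\end{equation}
with $Q_2=\omega_{13}(x)-x\bar xs$ and $Q_0,Q_1\geq m^2$. If $Q_2>0$ we leave the contour alone. If $Q_2<0$, the positive zero of $Q$ lies just below the real axis and we rotate the contour to the positive imaginary axis, where $|Q|^2=(|Q_2||\tau|^2+Q_0)^2+Q_1^2|\tau|^2$. In both cases $|\tau/(1+\tau)|\leq1$ and
\begin{equation}
|Q|\geq m^2\max(1,|\tau|,\alpha|\tau|^2)~,\qquad\alpha=\min(1,|Q_2|/m^2)~.
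\end{equation}
Splitting the range at $|\tau|=1$ and $1/\alpha$ bounds the two integrals by $(2-\ln\alpha)/m^2$ and $(1-\ln\alpha)/m^4$. Next factorize $Q_2=m_3^2(1-\zeta_1x)(1-\zeta_2x)$. For any complex $\zeta$, the positive part of $-\ln|1-\zeta x|$ has integral at most 2 over $0<x<1$. Indeed, replacing $\zeta$ by its real part only increases this integral, and $-\int_0^2\ln|1-y|\,dy=2$. Hence $-\int\ln\alpha\,dx\leq4$, and (\ref{CD}) follows.

The second estimate concerns Higgs exchange when $b=c\Delta\sum q_\pm F_\pm$. Suppose there are numbers $d_\pm>0$ such that $|\psi^\dagger G\psi|\geq c\sum d_\pm|q_\pm\cdot\psi|^2$ for all complex vectors $\psi$. Then
\begin{equation}
|b^{\rm T}G^{-1}b|\leq c\Delta^2R~,\qquad R=\sum_\pm|F_\pm|^2/d_\pm~.
\label{exch}
\end{equation}
For the proof take $\psi=G^{-1}b$ and $Y=\sum d_\pm|q_\pm\cdot\psi|^2$. By the Cauchy--Schwarz inequality, both $|\psi^\dagger b|$ and $|\psi^{\rm T}b|$ are at most $c\Delta\sqrt{YR}$. The hypothesis gives $cY\leq|\psi^\dagger b|$, so $Y\leq\Delta^2R$, and (\ref{exch}) follows. The Higgs mass and the couplings $q_\pm$ have dropped out.

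Let us apply these estimates to the model (\ref{L}), at any physical angle and any $s\geq8m_+^2$. Define
\begin{equation}
L=\ln(s/m_-^2)~,\qquad\delta=\Delta/m_-^2~,\qquad\ell=L+\pi+12\delta~.
\end{equation}
We must bound $A(s,t,u)$, $A(t,s,u)$ and $A(u,t,s)$, so the first argument is either $s$ or lies in $[-s,0]$. Above threshold
\begin{equation}
\bar B_\pm=2-\beta_\pm\ln\frac{1+\beta_\pm}{1-\beta_\pm}+i\pi\beta_\pm~,\qquad\beta_\pm=\sqrt{1-4m_\pm^2/s}~.
\end{equation}
Below threshold $\bar B_\pm$ is real and increases to the value 2. From this and (\ref{int}), throughout $[-s,s]$ we have $-\ln(s/m_\pm^2)\leq{\rm Re}\,\bar B_\pm\leq2$. The constant $\mp(J_\pm-\bar B_\pm)$ lies between 0 and $\ln(m_+^2/m_-^2)$. Therefore $|J_\pm|\leq L+\pi$. Every box in (\ref{P}) has at least one non-positive argument, so (\ref{CD}) gives
\begin{equation}
|F_\pm|\leq\ell~,\qquad|P|\leq2c\Delta^2(L+\pi+24\delta+30\delta^2)\leq2c\Delta^2\cdot\tfrac5{24}\ell^2~,
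\label{FP}
\end{equation}
where the last step uses $L+\pi>24/5$.

For $s$-channel exchange, the imaginary part of (\ref{G}) lets us take $d_\pm=\pi\beta_\pm\geq\pi/\sqrt2$. This gives $R\leq2\sqrt2\,\ell^2/\pi$. For exchange at $t<0$ all terms of (\ref{G}) are negative, and we take $d_\pm=-\bar B_\pm(t)\leq L$. Since $F_\pm(0)=0$,
\begin{equation}
F_\pm(t)=\mp d_\pm-2\Delta\int dx\,dz\,\frac z\omega\,\frac{\theta}{1+\theta}~,\qquad\theta=\frac{z^2x\bar x|t|}{\omega}~,
\end{equation}
with $\omega=zm_\pm^2+\bar zm_\mp^2$. Now $z/\omega\leq1/m_\pm^2$, so $\theta\leq x\bar x|t|/m_\pm^2$. Also $\theta/(1+\theta)$ is smaller than both 1 and $\ln(1+\theta)$. The integral is therefore at most $\min(1,d_\pm)/m_-^2$, and
$|F_\pm|^2/d_\pm\leq(1+2\delta)(L+2\delta)\leq\ell^2/\pi$. So the same bound on $R$ holds in all three channels.

Combining this with (\ref{jensen}) and (\ref{FP}), and using $5/24+\sqrt2/\pi<2/3$, we arrive at our main inequality:
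\begin{equation}
|A|\leq\frac{4M^2}{v^2}\,\ell^2~,\qquad
|a_{Ij}(s)|\leq\frac{5M^2}{8\pi v^2}\,\ell^2\leq\frac{15\pi}{N}\frac{M^4}{\Delta^2}\,\ell^2~.
\label{bound}
\end{equation}
Here $a_{Ij}=\frac1{64\pi}\int T_IP_j\,d\cos\vartheta$ is any partial wave, and we used $|T_I|\leq5\max|A|$ for the isospin amplitudes. \emph{At fixed $m_\pm$ the bound holds for every value of the Higgs mass, expectation value and couplings.} If the Higgs boson is heavy, $\mathsf m^2\geq8m_+^2+5c\sum q_\pm q_\pm^{\rm T}$, it also holds for $0<s<8m_+^2$, with $\ell$ evaluated at $8m_+^2$. In that range the real part of (\ref{G}) allows $d_\pm=3$. The leading-order partial waves thus stay below $1/2$ up to
\begin{equation}
\sqrt s=m_-\exp\left(\sqrt{\pi/5}\;\frac vM-\frac\pi2-6\delta\right),\qquad \frac vM\propto\sqrt N~,
\end{equation}
whereas the usual unitarity scale is only linear in $v$.

Observe that the absence of a tree-level kinetic term is essential. Our estimates and (\ref{A}) give, for general $K$ and $s\to\infty$,
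\begin{equation}
v^4A(s,t,u)=\left(K-\tfrac14|\nabla K|^2\right)s+O(\ln s)~.
\label{crit}
\end{equation}
With one radial field, the linear growth is absent for every $v_H$ if and only if $K'^2=4K$. This equation has just two kinds of analytic solution. The family $K=(H-H_0)^2$ is the Standard Model. Its envelope, $K=0$, is the implementation of Foot and Kobakhidze.

The logarithmic bound does not depend on our choice of multiplet. Take $N$ copies of any scalar representation of $SU(2)_L\times SU(2)_R$, with any smooth covariant matrix ${\cal M}^2(H,n)$ which in the vacuum is positive and depends on $n$. The traces of ${\cal M}^2$ and ${\cal M}^4$ are again independent of $n$, so $v$ is finite. There is no Goldstone exchange, because the only cubic invariant, $\epsilon^{abc}$, multiplies an antisymmetric function of the virtualities, which vanishes when two legs are on shell. The vertices contain no derivatives, so $P$ and the $F$'s are constants plus linear combinations of (\ref{int}) with constant coefficients. We proved (\ref{CD}) for arbitrary masses. In (\ref{G}), (\ref{b}) and (\ref{exch}) the label $\pm$ is replaced by a pair of mass eigenstates. The $F$'s still vanish at zero momentum, since the potential does not depend on $n$, and so $|F|^2/d$ stays bounded as $t\to0$. It follows that $|A|\leq{\rm const}\cdot\ln^2(s/m_-^2)/N$ for $s\geq8m_+^2$, where $m_\pm$ are now the extreme masses. The constant depends only on the representation and on the vacuum mass matrix.

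The bound (\ref{bound}) concerns two-body scattering at leading order, and by itself it does not raise the cut-off. In the model (\ref{L}) the Goldstone propagator falls only as $1/\ln p^2$, so higher orders in $1/N$ are power divergent. Multiparticle amplitudes also grow with energy, as is expected for a Lagrangian that is not analytic at $\Phi=0$ \cite{FR,CCLS}. We now cure both problems. Replace $n$ by an unconstrained doublet, written as a real vector $\Sigma=\varrho\,n$, treat $H$ as an independent real singlet, and consider
\begin{align}
{\cal L}_\epsilon={}&\frac12(\partial_\mu H)^2+\frac12(D_\mu\Sigma)^2-\frac{m_H^2}{8v_H^2}(H^2-v_H^2)^2-\frac{m_\varrho^2}{8w^2}(\Sigma^2-w^2)^2\nonumber\\
&+\sum_i\left\{|D_\mu\Psi_i|^2-\Psi_i^\dagger\left[\frac{M_0^2}{w^2}\Sigma^2+\eta H^2+\frac\mu wH\,\gamma\cdot\Sigma\right]\Psi_i\right\},
\label{UV}
\end{align}
with
\begin{equation}
w^2=\epsilon v^2~,\qquad m_\varrho=M/\epsilon~,\qquad v_H\geq v\max(1,m_H/M)~.
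\label{scal}
\end{equation}
All operators have dimension at most four. The theory is renormalizable once we add the other terms allowed by $U(N)\times SU(2)_L\times SU(2)_R$ and by $(H,\chi)\to-(H,\chi)$. Among these, we take the quartic couplings of $\Psi$ to be $O(1/N^2)$ at the scale $M$, so that they do not enter at leading order. The five counterterms of the potential of $H$ and $\Sigma$ are fixed by the two expectation values and by $\mathsf m^2={\rm diag}(m_H^2,m_\varrho^2)$. We hold $M_0^2$, $\eta v_H^2$ and $\Delta$ fixed, with $\eta v_H^2\neq M_0^2$. The limit $N\to\infty$ is taken first, at fixed small $\epsilon$ and fixed $m_H\gg m_\varrho$.

The classical potential is non-negative. As a function of $H/v_H$ and $\varrho/w$, the $\Psi$ loop adds $NM^4$ times a fixed function. This function vanishes to third order at the vacuum and is bounded below by a quartic polynomial. The coefficients $v_H^2m_H^2$ and $w^2m_\varrho^2=v^2M^2/\epsilon$ of the tree-level terms are much larger than $NM^4$, so the vacuum remains the global minimum.

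Our formulae apply to (\ref{UV}) with $K=\varrho^2$. By (\ref{v}), only a fraction $\epsilon$ of $m_W^2$ arises at tree level. The residue of the elementary field $w\vec\pi$ at the Goldstone pole is also $\epsilon$. The longitudinal bosons are thus composite while the Higgs boson is elementary, a possibility raised in a footnote of \cite{FK}. Let $e$ be the unit vector along $\varrho$, and let $\nu_\pm=w\,e\cdot q_\pm=2M_0^2\pm\Delta$. If we use $\varrho/w$ as the variable, the corresponding entries of $b$ and $G$ are
\begin{equation}
w^2s+c\Delta\sum\nu_\pm F_\pm~,\qquad w^2s-v^2M^2/\epsilon+c\sum\nu_\pm^2\bar B_\pm~,
\label{rho}
\end{equation}
and the off-diagonal entry of $G$ is independent of $\epsilon$. At fixed $s$ and $t$ the amplitude of (\ref{UV}) therefore tends to that of (\ref{L}) as $\epsilon\to0$, with corrections of order $\epsilon$.

The linear term in (\ref{crit}) again vanishes. To exhibit the cancellation, substitute $b=wGe+b'$ in (\ref{A}):
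\begin{align}
v^4A&=P-w^2m_\varrho^2-c\sum\nu_\pm(2\Delta F_\pm-\nu_\pm\bar B_\pm)-b'^{\rm T}G^{-1}b'~,\\
b'&=wm_\varrho^2\,e+c\sum q_\pm(\Delta F_\pm-\nu_\pm\bar B_\pm)~.
\end{align}
Since $\eta v_H^2\neq M_0^2$, the vector $wm_\varrho^2e$ is a combination of $q_+$ and $q_-$ with coefficients $O(v^2/\epsilon)$. Hence (\ref{exch}) applies at positive argument, with each $F_\pm$ shifted by $O(\ell+1/\epsilon)$. At negative argument we estimate the constant part of $b'$ separately, using $-G\geq\mathsf m^2$, and the rest as before. So (\ref{bound}) holds in the completed theory at all energies, with a coefficient that depends on $\epsilon$ but not on $m_H$ or $v_H$.

The higher orders and the other channels are now under ordinary perturbative control. Denote by $\lambda_0$, $\lambda_2$ and $\lambda_4$ the quartic couplings with zero, two and four $\Psi$ fields. By (\ref{scal}), $\lambda_0$ and $\lambda_2$ are $O(1/N)$ at the scale $M$, and every cubic coupling is $O(N^{-1/2})$. Define
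\begin{equation}
\bar\lambda=\max\left(|\lambda_0|,\ \sqrt N|\lambda_2|,\ N|\lambda_4|\right)=O(N^{-1/2})~.
\end{equation}
This assigns a factor $N^{-1/2}$ to each $\Psi$ bilinear. A closed flavour loop supplies a factor $N$, but it contains at least two bilinears unless it is a tadpole, which only renormalizes a mass. Hence $\bar\lambda$ is the loop expansion parameter at high energy, and it also bounds the flavour-singlet scattering channels. In particular $|d\bar\lambda/d\ln E|\leq k_0\bar\lambda^2$, with $k_0$ independent of $N$. The couplings then obey $\bar\lambda(E)\leq2\bar\lambda(M)$ up to a scale $\Lambda$ given by
\begin{equation}
\ln\frac\Lambda M=\frac1{2k_0\bar\lambda(M)}\propto\sqrt N~.
\label{Lam}
\end{equation}
Quarks and leptons get their masses from Yukawa couplings $y$ to $\Sigma$. The argument is unchanged if $y^2$, $Ng^2$ and $Ng'^2$ are $O(N^{-1/2})$. Thus $\Lambda/v$ can be made arbitrarily large, however heavy the Higgs boson is.

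The field $\varrho$ has a tree-level gauge coupling, as the theorem of \cite{CLT} demands. It plays almost no part in unitarization, however. The coupling of a narrow scalar is $\kappa_V=b/vs$ at its pole. From (\ref{rho}), the $\varrho$ resonance has relative width $O(\epsilon)$, and we find
\begin{equation}
\kappa_V^{\varrho}=\sqrt\epsilon\,[1+O(\epsilon\ln\epsilon)]~,\qquad
\kappa_V^H=O\left(\frac v{v_H}\frac{M^2}{m_H^2}\ln\frac{m_H}M\right).
\end{equation}
These are the only narrow resonances in (\ref{A}), so $\sum\kappa_V^2\to0$ as $\epsilon\to0$. Because $A$ grows more slowly than $s$, the forward sum rule \cite{FRU}
\begin{equation}
1=\frac{v^2}{\pi}\int\frac{ds}s\left(\sigma_{\rm tot}^{+-}-\sigma_{\rm tot}^{++}\right)
\end{equation}
has no contribution from infinity. Each resonance contributes $\kappa_V^2$ to it. All the rest comes from the non-resonant production of $\Psi$ pairs.

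These limits show what field theory permits, but they do not describe nature. With the measured $g$, the $SU(2)$ Landau pole lies at $\ln(\Lambda/M)\simeq48\pi^2/g^2(N-19)$, so $N$ cannot exceed a few hundred. The top mass prevents $w$ from being very small, and (\ref{bound}) is numerically useful only for $M\ll v$. Above all, the observed Higgs boson is light and has nearly standard couplings \cite{LHC}. This excludes the heavy-Higgs limit both here and in \cite{FK}.

A light Higgs boson can still be accommodated in (\ref{L}), regarded as an effective theory. For nearly degenerate scalars of any representation, the bubble gives the two-derivative term $N\,{\rm tr}(D_\mu{\cal M}^2)^2/192\pi^2M^2$. For (\ref{M}), with $\Delta\ll M^2$ and $\eta v_H^2=O(\Delta^2/M^2)$, the kinetic terms become
\begin{equation}
\frac{1+Z}2(\partial_\mu H)^2+\frac Z2H^2(D_\mu n)^2~,\qquad Z=\frac{N\mu^2}{24\pi^2M^2}~.
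\end{equation}
This is the effective Lagrangian of \cite{FK}, now with a finite $Z$. It gives $\kappa_V^2=Z/(1+Z)$. The data then force the elementary fraction $1/(1+Z)$ of the Higgs boson to be small.

That restriction can be removed by a group factor familiar from triplet models \cite{GM}. Let each $\Psi_i$ be a complex $O(4)$ vector, that is, two doublets, with ${\cal M}^2=M^2+\mu H(nn^{\rm T}-\frac14)$ near the vacuum. Then
${\rm tr}(D_\mu{\cal M}^2)^2=\mu^2[\frac34(\partial_\mu H)^2+2H^2(D_\mu n)^2]$, and the kinetic terms are
\begin{equation}
\frac{1+Z}2(\partial_\mu H)^2+\frac{4Z}3H^2(D_\mu n)^2~,\qquad Z=\frac{N\mu^2}{128\pi^2M^2}~.
\end{equation}
At $Z=3/5$ they equal $\frac85|D_\mu\Phi|^2$. After rescaling $\Phi$, the couplings of one or two Higgs bosons to $W$, $Z$ and fermions are standard, up to corrections of order $\mu v_H/M^2$ and higher-derivative terms. Yet this Higgs boson has elementary fraction $5/8$ and no tree-level gauge coupling. We have not confronted either variant with precision data or direct searches.

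In summary, when scalar loops induce the gauge interactions of the Higgs boson, the $W$ and $Z$ masses are finite. The leading-order longitudinal amplitude then obeys the logarithmic bound (\ref{bound}) for any Higgs mass. The model is the limit of a renormalizable theory in which the TeV cut-off of \cite{FK} is replaced by the exponentially large scale (\ref{Lam}), and in which pair production takes over the unitarizing role of the Higgs resonance.

\begin{thebibliography}{99}
\small

\bibitem{LQT} B.~W.~Lee, C.~Quigg and H.~B.~Thacker, Phys.\ Rev.\ D {\bf 16} (1977) 1519.

\bibitem{CLT} J.~M.~Cornwall, D.~N.~Levin and G.~Tiktopoulos, Phys.\ Rev.\ D {\bf 10} (1974) 1145.

\bibitem{GHW} J.~F.~Gunion, H.~E.~Haber and J.~Wudka, Phys.\ Rev.\ D {\bf 43} (1991) 904.

\bibitem{Csaki} C.~Cs\'aki, C.~Grojean, H.~Murayama, L.~Pilo and J.~Terning, Phys.\ Rev.\ D {\bf 69} (2004) 055006.

\bibitem{FK} R.~Foot and A.~Kobakhidze, ``Alternative implementation of the Higgs boson,'' arXiv preprint (April 2009).

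\bibitem{BHL} W.~A.~Bardeen, C.~T.~Hill and M.~Lindner, Phys.\ Rev.\ D {\bf 41} (1990) 1647.

\bibitem{AC} T.~Appelquist and M.~S.~Chanowitz, Phys.\ Rev.\ Lett.\ {\bf 59} (1987) 2405.

\bibitem{NY} S.~G.~Naculich and C.-P.~Yuan, ``Inelastic channels in $WW$ scattering,'' hep-ph/9302226, eq.~(2.17).

\bibitem{ST} D.~Stancato and J.~Terning, ``The Unhiggs,'' arXiv:0807.3961.

\bibitem{FPV} A.~Falkowski and M.~P\'erez-Victoria, ``Holographic Unhiggs,'' arXiv:0810.4940.

\bibitem{MT} J.~W.~Moffat and V.~T.~Toth, ``Redesigning electroweak theory: does the Higgs particle exist?,'' arXiv:0908.0780.

\bibitem{CG} R.~S.~Chivukula and M.~Golden, Phys.\ Lett.\ B {\bf 267} (1991) 233.

\bibitem{CKPP} J.~M.~Cornwall, A.~Kusenko, L.~Pearce and R.~D.~Peccei, arXiv:1210.6433; G.~F.~Giudice and A.~Kusenko, Phys.\ Lett.\ B {\bf 439} (1998) 55.

\bibitem{CJP} S.~Coleman, R.~Jackiw and H.~D.~Politzer, Phys.\ Rev.\ D {\bf 10} (1974) 2491.

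\bibitem{tHV} G.~'t~Hooft and M.~Veltman, Nucl.\ Phys.\ B {\bf 153} (1979) 365.

\bibitem{FR} A.~Falkowski and R.~Rattazzi, JHEP {\bf 10} (2019) 255.

\bibitem{CCLS} T.~Cohen, N.~Craig, X.~Lu and D.~Sutherland, ``Unitarity violation and the geometry of Higgs EFTs,'' arXiv:2108.03240.

\bibitem{FRU} A.~Falkowski, S.~Rychkov and A.~Urbano, JHEP {\bf 04} (2012) 073.

\bibitem{LHC} ATLAS Collaboration, Nature {\bf 607} (2022) 52; CMS Collaboration, Nature {\bf 607} (2022) 60.

\bibitem{GM} H.~Georgi and M.~Machacek, Nucl.\ Phys.\ B {\bf 262} (1985) 463.

\end{thebibliography}

\end{document}
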